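\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{proofcite}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$\medskip}
\newcommand{\qed}{\hfill$\Box$}

\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\Fup}{\mathcal{F}^{\uparrow}}
\newcommand{\Fdown}{\mathcal{F}^{\downarrow}}
\newcommand{\one}{\mathbf{1}}

\title{A nearly tight upper bound for $Q_2$-free families\\ in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]=\{1,\ldots,n\}$ is $Q_2$-free, or diamond-free, if it has no four distinct members $A,B,C,D$ with $A\subset B,C\subset D$. Write $ex(n,Q_2)$ for the maximum size of such a family and put $N=\binom{n}{\lfloor n/2\rfloor}$. We prove that $ex(n,Q_2)\leq 2.1484N+o(N)$. The previous coefficients were $2.20711$ for arbitrary families and $2.15121$ for families contained in three layers. Tompkins has constructed $Q_2$-free families with at least $2.147908N-o(N)$ members, so the ratio $ex(n,Q_2)/N$ is now known to within $0.0005$ for large $n$. The proof can be checked by hand.
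\end{abstract}

\section{Introduction}
\noindent
The Boolean lattice $Q_n$ consists of the subsets of $[n]$, ordered by inclusion, and its $i$th layer is $\binom{[n]}{i}$. A family $\calf\subseteq 2^{[n]}$ contains a poset $P$ if some injection $f:P\to\calf$ satisfies $f(a)\subseteq f(b)$ whenever $a\leq b$. Otherwise $\calf$ is $P$-free. We denote by $ex(n,P)$ the maximum size of a $P$-free family in $Q_n$, and by $N=\binom{n}{\lfloor n/2\rfloor}$ the size of a largest layer. Note that a chain of four sets contains $Q_2$.

Sperner \cite{sperner} proved that $ex(n,Q_1)=N$, and Erd\H{o}s \cite{erdos} determined $ex(n,P)$ for every chain $P$. Katona and Tarj\'an \cite{KT} began the study of other posets. Bukh \cite{bukh} showed that $ex(n,P)=(h-1)N+o(N)$ if $P$ has height $h$ and its diagram is a tree. Bukh, and also Griggs and Lu \cite{GL}, conjectured that a union of middle layers is asymptotically optimal for every $P$. Ellis, Ivan and Leader \cite{EIL} used linear algebra to disprove this for $Q_d$, $d\geq4$.

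For $Q_2$ the conjectured answer was $2N+o(N)$. Tompkins \cite{tompkins} recently disproved this too. By labeling the elements of $[n]$ with vectors over $\mathbb{F}_4$, he found $Q_2$-free families in three layers which show that
\begin{equation}\label{eq:lower}
ex(n,Q_2)\geq \tau N-o(N),\qquad \tau=2+\frac{29}{135}\prod_{i=1}^{\infty}(1-4^{-i})=2.147908\ldots.
\end{equation}
In the other direction, Axenovich, Manske and Martin \cite{AMM} proved that $ex(n,Q_2)\leq 2.283261N+o(N)$. The coefficient was lowered to $25/11$ by Griggs, Li and Lu \cite{GLL}, to $2.25$ by Kramer, Martin and Young \cite{KMY}, and to $(3+\sqrt2)/2\approx2.20711$ by Gr\'osz, Methuku and Tompkins \cite{GMT}. (The value $2.2067$ was announced in \cite{KM}, but the recent papers \cite{ALS,tompkins} list the bound of \cite{GMT} as the best known.) For families contained in three layers, the coefficient $(3+\sqrt2)/2$ was already obtained in \cite{AMM}. It was improved to $1+2/\sqrt3\approx2.1547$ by Manske and Shen \cite{MS}, and to $2.15121$ by Balogh, Hu, Lidick\'y and Liu \cite{BHLL}, who used a flag algebra computation.

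Our main result improves all of these upper bounds, with no restriction on the layers.

\begin{thm}\label{mainthm}
Every $Q_2$-free family $\calf\subseteq 2^{[n]}$ satisfies $|\calf|\leq 2.1484N+o(N)$. Hence, by (\ref{eq:lower}),
$$2.147908N-o(N)\leq ex(n,Q_2)\leq 2.1484N+o(N).$$
\end{thm}

\noindent
This reduces the gap between the two coefficients from about $0.059$ to less than $0.0005$. We do not determine the exact constant. Section \ref{PROOF} derives the theorem from three technical lemmas, whose proofs are in Section \ref{LEMMAS}.

\section{Proof of Theorem \ref{mainthm}}\label{PROOF}

{\bf Sketch of the proof.}
We follow a random full chain through the family $\calh$ of all sets lying between two members of $\calf$. The chain enters $\calh$ at most once and leaves it at most once. We place a charge of $1.0742$ at the set where it enters and at the set where it leaves. We then move the expected charges so that every member of $\calf$ is paid for. Minimal and maximal members already have a surplus. Each remaining member receives charge from its neighbors in $\calh$. It may also receive charge through its neighbors outside $\calh$. For this we use an auxiliary bipartite graph to find nearby sets at which the chain is very likely to leave $\calh$, or to jump over it. Elementary inequalities in two variables finish the proof.

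Averaging over full chains is due to Lubell \cite{lubell}. Sorting chains by their first or last member of $\calf$ is central in \cite{AMM,GLL,KMY,GMT}, and chains whose last member is not maximal were exploited in \cite{GMT}. Our first transfer is a counterpart, for arbitrary families, of the three-layer degree counts in \cite{AMM,MS}. The constants in the second transfer are tuned to the construction in \cite{tompkins}.

\medskip\noindent
We turn to the details. Let $\calf$ be $Q_2$-free and let $n$ be large. We use the following consequence of the Chernoff bound.

\begin{lem}[{\cite[Lemma 1]{AMM}}]\label{lem:mid}
$\sum_{|k-n/2|\geq n^{2/3}}\binom nk=o(N)$.
\end{lem}

\noindent
Thus we may assume that $\calf$ is nonempty and that the size of each member differs from $n/2$ by less than $n^{2/3}$. Let $\cals$ and $\calu$ be the families of minimal and maximal members of $\calf$, respectively. They may intersect. Let $\calt=\calf\setminus(\cals\cup\calu)$. Let $\Fup$ be the family of all sets containing a member of $\calf$, and let $\Fdown$ be the family of all sets contained in a member of $\calf$. Put
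$$\calh=\Fup\cap\Fdown,\qquad \calb=\calh\setminus\calf.$$
We write $A+u$ for $A\cup\{u\}$ and $A-u$ for $A\setminus\{u\}$. The sets $A+u$, $u\notin A$, are the \textbf{upper neighbors} of $A$, and the sets $A-u$, $u\in A$, are its \textbf{lower neighbors}. For $A\in\calh$, define
\begin{eqnarray*}
x(A)&=&\mbox{the proportion of upper neighbors of $A$ that are not in $\Fdown$},\\
y(A)&=&\mbox{the proportion of lower neighbors of $A$ that are not in $\Fup$},\\
z(A)&=&\mbox{the proportion of upper neighbors of $A$ that are not in $\calb$}.
\end{eqnarray*}
In particular, $y=1$ on $\cals$ and $x=1$ on $\calu$.

For a family $\calx$ and a function $g$ on it, let
$$\ell(\calx,g)=\sum_{A\in\calx}g(A)\binom{n}{|A|}^{-1}.$$
This is the expected sum of $g$ over the members of $\calx$ on a uniformly random full chain, that is, a chain of $n+1$ sets. Clearly $|\calf|\leq \ell(\calf,1)N$.

Two remarks will be used throughout. First, adding a random element to a random $i$-set gives the same distribution on pairs as deleting a random element from a random $(i+1)$-set. So, inside $\ell$, an average over upper neighbors may be rewritten as an average over lower neighbors. The same holds for two consecutive steps. We refer to this as double counting. Second, an error of $O(1/n)$ at every set of $O(n^{2/3})$ layers changes $\ell$ by $o(1)$. All implied constants are absolute.

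\begin{lem}\label{lem:chains}
Let $q$ be the probability that a random full chain is disjoint from $\calh$. Then $\ell(\calh,x)=\ell(\calh,y)=1-q$.
\end{lem}

\begin{proofcite}{Lemma \ref{lem:chains}}
A full chain meets $\calh$ if and only if its first set in $\Fup$ belongs to $\calh$. A given $A\in\calh$ is this first set with probability $y(A)\binom{n}{|A|}^{-1}$. Hence $\ell(\calh,y)=1-q$. For $x$, consider instead the last set in $\Fdown$.
\end{proofcite}

\noindent
The hypothesis that $\calf$ is $Q_2$-free is used only through the next lemma.

\begin{lem}\label{lem:local}
Let $A\in\Fup$.
\begin{itemize}
\item[(a)] If $u,v\notin A$ are distinct and $A+u,A+v\notin\calb$, then $A+u+v\notin\Fdown$.
\item[(b)] If $A$ is a lower neighbor of $T\in\calt$, then
$$A\in\cals\cup\calb,\qquad y(A)\geq y(T),\qquad z(A)\leq x(T)+3/n.$$
\end{itemize}
\end{lem}

\begin{proofcite}{Lemma \ref{lem:local}}
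(a) Suppose that $A+u+v\in\Fdown$. Then $A+u$ and $A+v$ lie in $\calh\setminus\calb=\calf$. Together with a member contained in $A$ and a member containing $A+u+v$, they form a copy of $Q_2$.

(b) We have $A\in\calh$. If $A\in\calf\setminus\cals$, then $A\subset T$ extends to a chain of four members of $\calf$, which is impossible. So $A\in\cals\cup\calb$. Write $T=A+u$. If $T-v\notin\Fup$, then $v\neq u$ and $A-v\notin\Fup$. This gives $y(A)\geq y(T)$. If $v\notin T$ and $A+v\notin\calb$, then $T+v\notin\Fdown$ by (a). This gives $z(A)\leq x(T)+1/(n-|A|)\leq x(T)+3/n$.
\end{proofcite}

\noindent
Fix the constants
$$\alpha=0.071,\quad \beta=0.0032,\quad \mu=\alpha+\beta=0.0742,\quad \gamma=0.0744,\quad \kappa=0.54.$$
Write $t_+=\max\{t,0\}$, let $\one[\,\cdot\,]$ denote an indicator, and define
\begin{align*}
\omega(y)&=\min\{\alpha,\,y/2\}, & h(x,y)&=\min\{1,\,\omega(y)/x\},\\
\chi(x)&=\min\left\{1,\,\frac{(x-0.35)_+}{0.58}\right\}, & m(y)&=y\min\left\{1,\,\tfrac43(1-y)\right\},
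\end{align*}
with the convention $h(0,y)=1$. Call $T\in\calt$ \textbf{active} if $x(T)\leq0.35$ and $y(T)\geq2\alpha$, and let $\cala$ be the family of active sets. The two transfers are expressed by the following lemmas.

\begin{lem}\label{lem:first}
$\ell\big(\calt,(1-y)h(x,y)\big)\leq \ell\big(\cals\cup\calb,(1-x)\omega(y)\big)+o(1)$.
\end{lem}

\begin{lem}\label{lem:second} We have
\begin{eqnarray*}
\gamma\,\ell\big(\cala,m(y)\big)&\leq& \kappa\,\ell\big(\calh,y\chi(x)\big)+\beta\,\ell\big(\cals\cup\calb,\one[y\geq2\alpha]\big)\\
&&{}+0.53\,\ell\big(\calb,y(1-y)\big)+q+o(1).
\end{eqnarray*}
\end{lem}

\noindent
To combine them, set
\begin{eqnarray*}
G(x,y)&=&(1-y)h(x,y)+\gamma\, m(y)\one[x\leq0.35,\ y\geq2\alpha],\\
L(x,y)&=&(1-x)\omega(y)+\beta\one[y\geq2\alpha]+0.53\,y(1-y),\\
E(x,y)&=&(1+\mu)(x+y)-\kappa y\chi(x)-\kappa x\chi(y).
\end{eqnarray*}
The sum of Lemmas \ref{lem:first} and \ref{lem:second} is
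\begin{equation}\label{eq:below}
\ell\big(\calt,G(x,y)\big)-\ell\big(\cals\cup\calb,L(x,y)\big)\leq\kappa\,\ell\big(\calh,y\chi(x)\big)+q+o(1).
\end{equation}
Replacing every set by its complement preserves our assumptions and the value of $q$. It exchanges $x$ with $y$ and $\cals$ with $\calu$. Therefore we also have
\begin{equation}\label{eq:above}
\ell\big(\calt,G(y,x)\big)-\ell\big(\calu\cup\calb,L(y,x)\big)\leq\kappa\,\ell\big(\calh,x\chi(y)\big)+q+o(1).
\end{equation}

\begin{lem}\label{lem:calc}
For all $x,y\in[0,1]$,
\begin{itemize}
\item[(a)] $E(x,1)-L(x,1)\geq1$, and $E(1,1)-2L(1,1)\geq1$;
\item[(b)] $E(x,y)-L(x,y)-L(y,x)\geq0$;
\item[(c)] $E(x,y)+G(x,y)+G(y,x)\geq1$.
\end{itemize}
\end{lem}

\noindent
Apply (a) to the sets in $\cals\cup\calu$, using the symmetry of $E$ on $\calu\setminus\cals$ and the second inequality on $\cals\cap\calu$. Apply (b) to the sets in $\calb$ and (c) to the sets in $\calt$. This gives
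\begin{eqnarray*}
\ell(\calf,1)&\leq&\ell\big(\calh,E(x,y)\big)+\ell\big(\calt,G(x,y)+G(y,x)\big)\\
&&{}-\ell\big(\cals\cup\calb,L(x,y)\big)-\ell\big(\calu\cup\calb,L(y,x)\big).
\end{eqnarray*}
By (\ref{eq:below}), (\ref{eq:above}) and Lemma \ref{lem:chains},
$$\ell(\calf,1)\leq(1+\mu)\,\ell(\calh,x+y)+2q+o(1)=2+2\mu(1-q)+o(1)\leq2.1484+o(1).$$
Since $|\calf|\leq\ell(\calf,1)N$, Theorem \ref{mainthm} follows.\qed

\section{Proofs of Lemmas}\label{LEMMAS}

We shall often use that $0\leq\chi\leq1$ and that, for $x\in[0,1]$,
\begin{equation}\label{eq:chi}
\kappa\chi(x)\leq \frac{\kappa x}{0.93}\leq0.581x\qquad\mbox{and}\qquad \kappa\chi(x)\leq(x-0.35)_+ .
\end{equation}

\subsection{Proof of Lemma \ref{lem:first}}

A proportion $1-y(T)$ of the lower neighbors of $T\in\calt$ lie in $\Fup$. By Lemma \ref{lem:local}(b), these are exactly its lower neighbors in $\cals\cup\calb$. So, by double counting, the left-hand side of the lemma equals $\ell(\cals\cup\calb,g)$, where
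$$g(A)=\frac1{n-|A|}\sum_{T}h\big(x(T),y(T)\big)$$
and the sum is over the upper neighbors $T\in\calt$ of $A$.

Suppose that $A$ has such a neighbor, so that $z(A)>0$. For each such $T$, Lemma \ref{lem:local}(b) and the bound $h\leq1$ give
$$z(A)\,h\big(x(T),y(T)\big)\leq\omega(y(T))+3/n\leq\omega(y(A))+3/n.$$
The proportion of upper neighbors of $A$ that lie in $\calt$ is at most $z(A)-x(A)$. Hence
$$g(A)\leq\left(1-\frac{x(A)}{z(A)}\right)\big(\omega(y(A))+3/n\big)\leq(1-x(A))\,\omega(y(A))+3/n.$$
The final bound on $g(A)$ is trivial if $A$ has no upper neighbor in $\calt$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:second}}

Let $\calz=2^{[n]}\setminus\Fup$. For any set $Y$, let $x'(Y)$ be the proportion of its upper neighbors that lie in $\Fup\setminus\Fdown$, with $x'([n])=1$. Then $x'=x$ on $\calh$ and $x'=1$ on $\Fup\setminus\Fdown$. A full chain misses $\calh$ exactly when it steps directly from $\calz$ to $\Fup\setminus\Fdown$, so $\ell(\calz,x')=q$.

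For $Z\in\calz$, let $p(Z)$ be the average of $\chi(x'(Y))$ over all upper neighbors $Y$ of $Z$. We first show that
\begin{equation}\label{eq:fund}
\ell\big(\calz,\min\{\gamma,\kappa p\}\big)\leq\kappa\,\ell\big(\calh,y\chi(x)\big)+q.
\end{equation}
Write $p=x'+p_1+p_2$, where the three terms are the contributions of the neighbors in $\Fup\setminus\Fdown$, in $\calh$ and in $\calz$, respectively. Double counting gives $\ell(\calz,p_1)=\ell(\calh,y\chi(x))$ and $\ell(\calz,p_2)\leq\ell(\calz,\chi(x'))$. Thus the left-hand side of (\ref{eq:fund}) is at most
$$\kappa\,\ell\big(\calh,y\chi(x)\big)+\ell\big(\calz,\min\{\gamma,\kappa x'\}+\kappa\chi(x')\big).$$
The function in the last term is at most $\kappa x'$ if $x'\leq0.35$, and at most $\gamma+0.581x'$ otherwise. In both cases it is at most $x'$. This proves (\ref{eq:fund}).

\medskip
Next, define
$$s_0(t)=(0.0768-0.6144\,t)_+,\qquad s(Z)=\min\{\gamma,\,s_0(p(Z))\}\quad\mbox{for }Z\in\calz.$$
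One may think of $Z$ as paying $\gamma-s(Z)$ to each active upper neighbor, with $s(Z)$ as the shortfall. We have $0\leq\gamma-s\leq(0.6144p-0.0024)_+$, and
$$\kappa p-(1-p)(0.6144p-0.0024)=0.6144\left(p-\tfrac1{16}\right)^2\geq0.$$
Consequently,
\begin{equation}\label{eq:pay}
(1-p)(\gamma-s)\leq\min\{\gamma,\kappa p\}.
\end{equation}
Since $\chi(x')$ vanishes on active sets, at most a proportion $1-p(Z)$ of the upper neighbors of $Z$ are active.

Let $T\in\cala$. Each of its $y(T)|T|$ lower neighbors $Z\in\calz$ satisfies
$$\gamma\min\left\{1,\tfrac43(1-y(T))\right\}\leq\big(\gamma-s(Z)\big)+\tfrac43(1-y(T))\,s(Z).$$
Summing over these neighbors and dividing by $|T|$, we obtain
\begin{equation}\label{eq:demand}
\gamma\,m(y(T))\leq\frac1{|T|}\sum_{\substack{e\in T\\T-e\in\calz}}\big(\gamma-s(T-e)\big)+\frac{4}{3|T|^2}\sum_{\substack{e,f\in T\\T-e\in\calz,\ T-f\in\Fup}}s(T-e).
\end{equation}
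In the last sum $e\neq f$, and we regroup its terms according to $R=T-e-f$. Let $\calr$ consist of the sets in $\calz$ whose size differs from $n/2$ by less than $n^{2/3}+2$. For $R\in\calr$, put $r=n-|R|$ and partition $[n]\setminus R$ into
$$K=\{e:R+e\in\Fup\}\qquad\mbox{and}\qquad M=\{f:R+f\in\calz\}.$$
Call $(e,f)\in K\times M$ an active pair if $R+e+f\in\cala$, and let
$$D(R)=\frac1{r^2}\sum_{(e,f)\ {\rm active}}s(R+f).$$
Double counting in (\ref{eq:demand}), followed by (\ref{eq:pay}) and (\ref{eq:fund}), gives
\begin{equation}\label{eq:reduce}
\gamma\,\ell\big(\cala,m(y)\big)\leq\kappa\,\ell\big(\calh,y\chi(x)\big)+q+\tfrac43\,\ell(\calr,D)+o(1).
\end{equation}

To bound $D(R)$, form a bipartite graph with parts $K$ and $M$, in which $e$ and $f$ are adjacent if $R+e+f\in\calb$. Let $d(v)$ be the degree of $v$ divided by $r$, and let $\Delta(R)$ be the number of edges divided by $r^2$. Let $K'$ be the set of those $e\in K$ that belong to an active pair, and put $k(R)=|K'|/r$.

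\begin{lem}\label{lem:graph}
For every $R\in\calr$, we have $\frac43D(R)\leq\beta k(R)+0.53\Delta(R)+O(1/n)$.
\end{lem}

\begin{proofcite}{Lemma \ref{lem:graph}}
Write $\lambda=|M|/r$ and $\Delta=\Delta(R)$. We may assume that $\lambda>0$.

\smallskip\noindent
{\it Case 1: $\lambda\geq0.41$.}
Let $e\in K'$. The set $R+e\in\Fup$ is a lower neighbor of an active set, so $z(R+e)\leq0.35+3/n$ by Lemma \ref{lem:local}(b). Thus $e$ has at most $(0.35+3/n)r$ non-neighbors in $M$, and $d(e)\geq0.06-3/n$. Every active pair is a non-edge, and $s\leq\gamma$. Since $\frac43\cdot0.35\gamma=0.03472<\beta+0.53\cdot0.06$, we get
$$\frac4{3r}\sum_{f:\,(e,f)\ {\rm active}}s(R+f)\leq\beta+0.53\,d(e)+O(1/n).$$
Now sum over $e\in K'$ and divide by $r$.

\smallskip\noindent
{\it Case 2: $\lambda<0.41$.}
Let $f,f'\in M$ be distinct. If $e\in K$ is adjacent to neither of them, then Lemma \ref{lem:local}(a), applied to $A=R+e$, shows that $R+e+f+f'\in\Fup\setminus\Fdown$. Hence
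\begin{equation}\label{eq:deep}
x'(R+f+f')\geq1-\lambda-d(f)-d(f').
\end{equation}
The function $\chi$ is nonnegative and nondecreasing, is concave on $[0.35,1]$, and vanishes at $0.35$. So for every $u\geq0$,
$$\chi(1-\lambda-u)\geq\chi(1-\lambda)\left(1-\frac{u}{0.65-\lambda}\right).$$
We apply this to (\ref{eq:deep}) and sum over $f'\in M\setminus\{f\}$. The missing term $f'=f$ costs at most $1/r$, and we obtain
$$p(R+f)\geq(1-\rho_f)p_0-\frac1r,\quad\mbox{where}\quad p_0=\lambda\chi(1-\lambda),\quad\rho_f=\frac{d(f)+\Delta/\lambda}{0.65-\lambda}.$$
It follows that
$$s(R+f)\leq s_0(p_0)+0.0768\rho_f+1/r.$$
Indeed, for $\rho_f\leq1$ this holds because $s_0$ is convex, nonincreasing and $1$-Lipschitz, with $s_0(0)=0.0768$. For $\rho_f>1$ it holds because $s\leq\gamma<0.0768$.

All active pairs lie in $K'\times M$, and $\frac1r\sum_{f\in M}\rho_f=2\Delta/(0.65-\lambda)$. Therefore
$$\tfrac43D(R)\leq k(R)\left(\tfrac43\lambda s_0(p_0)+\frac{0.2048\,\Delta}{0.65-\lambda}\right)+O(1/n).$$
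As $k(R)\leq1-\lambda$ and $\lambda<0.41$, the coefficient of $\Delta$ is at most $0.2048\cdot0.59/0.24<0.53$. It remains to check that $\lambda s_0(p_0)\leq\frac34\beta=0.0024$.

If $\lambda\leq0.07$, then $p_0=\lambda$ and
$$\lambda s_0(p_0)=0.0024-0.6144\left(\lambda-\tfrac1{16}\right)^2.$$
If $\lambda\geq0.07$, then $p_0=\lambda(0.65-\lambda)/0.58$, and so $\lambda s_0(p_0)\leq g(\lambda)_+$, where
$$g(\lambda)=\lambda\big(0.0768-1.059\lambda(0.65-\lambda)\big).$$
We have $g(0.07)<0.00237$. On $[0.07,0.15]$ we have $g'\leq0.0768-1.059\cdot0.0763<0$. On $[0.15,0.41]$ we have $\lambda(0.65-\lambda)\geq0.075$, and hence $g<0$. This completes the check.
\end{proofcite}

\noindent
We now sum over $R$. If $e\in K'$, then $R+e\in\cals\cup\calb$ and $y(R+e)\geq2\alpha$, by Lemma \ref{lem:local}(b). Double counting gives
$$\ell(\calr,k)\leq\ell\big(\cals\cup\calb,\one[y\geq2\alpha]\big).$$
An edge $ef$ of the graph at $R$ corresponds to a set $B=R+e+f\in\calb$ with $B-e\notin\Fup$ and $B-f\in\Fup$. A given $B\in\calb$ has $y(B)(1-y(B))|B|^2$ such pairs $(e,f)$. Hence
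$$\ell(\calr,\Delta)\leq\ell\big(\calb,y(1-y)\big)+o(1).$$
Substituting Lemma \ref{lem:graph} and these two bounds into (\ref{eq:reduce}) proves Lemma \ref{lem:second}.\qed

\subsection{Proof of Lemma \ref{lem:calc}}

{\bf Part (a).} By (\ref{eq:chi}),
$$E(x,1)-L(x,1)-1=(1+\mu+\alpha-\kappa)x-\kappa\chi(x)\geq0.0242x.$$
Both claims follow, since $L(1,1)=\beta<0.0242$.

\medskip\noindent
{\bf Part (b).} By (\ref{eq:chi}), $\kappa y\chi(x)+\kappa x\chi(y)\leq0.581(x^2+y^2)$. So it is enough to show that, for all $y\in[0,1]$,
$$\omega(y)+\beta\one[y\geq2\alpha]\leq(1+\mu)y-0.581y^2-0.53y(1-y)=y(0.5442-0.051y).$$
For $y<2\alpha=0.142$, the left-hand side is $y/2$ and the inequality is clear. For $y\geq2\alpha$, the left-hand side is $\mu=0.0742$. The right-hand side is increasing on $[0,1]$ and exceeds $0.076$ at $y=0.142$.

\medskip\noindent
{\bf Part (c).} Let $\Phi=E(x,y)+G(x,y)+G(y,x)$, $\psi=\kappa\chi$ and $\sigma=x+y$. By symmetry we may assume that $y\leq x$.

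\smallskip\noindent
{\it Case 1: $y\leq2\alpha$.} Here
$$\Phi\geq(1+\mu)(x+y)-y\psi(x)+(1-y)h(x,y)+(1-x)h(y,x).$$
If $h(y,x)=1$, then $\Phi\geq x+(1-x)=1$. Otherwise $y>0$, $h(y,x)=\omega(x)/y$ and $h(x,y)=y/(2x)$. If $x\leq2\alpha$, then
$$\Phi\geq x+(1-x)\left(\frac y{2x}+\frac x{2y}\right)\geq1.$$
If $x>2\alpha$, put $c=1+\mu-\psi(x)+0.429/x$. Since $(1-y)/2\geq0.429$,
$$\Phi\geq(1+\mu)x+cy+\frac{\alpha(1-x)}y\geq(1+\mu)x+\sqrt{4\alpha c(1-x)}.$$
As $1-x\geq1-(1+\mu)x$, it suffices to show that $4\alpha c\geq1-(1+\mu)x$ as well. By (\ref{eq:chi}),
$$4\alpha c+(1+\mu)x\geq0.305+\frac{0.1218}x+1.074x-0.284(x-0.35)_+.$$
For $x\leq0.35$, this is at least $0.305+2\sqrt{0.1218\cdot1.074}>1.02$. For $x\geq0.35$, it is at least $0.404+2\sqrt{0.1218\cdot0.79}>1.02$.

\smallskip
In the remaining cases $x\geq y>2\alpha$. The terms of $\Phi$ involving $h$ then add up to $\alpha J$, where
$$J=\frac{1-y}x+\frac{1-x}y=2+\frac{4\sigma(1-\sigma)}{\sigma^2-(x-y)^2}.$$
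In particular,
\begin{equation}\label{eq:J}
J\geq\frac4\sigma-2+\frac{4(1-\sigma)}{\sigma^3}(x-y)^2\qquad\mbox{if }\sigma\leq1.
\end{equation}

\noindent
{\it Case 2: $2\alpha<y\leq x\leq0.35$.} Here $\Phi=(1+\mu)\sigma+\alpha J+\gamma(m(x)+m(y))$. The value of $m(\frac14+\delta)$ is $\frac14+\delta$ for $\delta\leq0$, and $\frac14+\frac23\delta-\frac43\delta^2$ for $\delta\geq0$. Since $\frac16|\delta|\leq\frac{14}3\delta^2+\frac1{672}$, in both cases
$$m\left(\tfrac14+\delta\right)\geq\tfrac14-\tfrac1{672}+\tfrac56\delta-6\delta^2.$$
With $t=\sigma-\frac12$, this gives
$$m(x)+m(y)\geq\tfrac12-\tfrac1{336}+\tfrac56t-3t^2-3(x-y)^2.$$
We combine this with (\ref{eq:J}). Since $\sigma\leq0.7$, we have $4\alpha(1-\sigma)/\sigma^3>0.24>3\gamma$, so the terms in $(x-y)^2$ may be dropped. Using $4/\sigma-2=6-16t+16t^2/\sigma$, we get
\begin{eqnarray*}
\Phi&\geq&(1+\mu)\left(\tfrac12+t\right)+\alpha\left(6-16t+\frac{16t^2}\sigma\right)+\gamma\left(\tfrac12-\tfrac1{336}+\tfrac56t-3t^2\right)\\
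&\geq&1.00007+0.0002\,t+t^2\ >\ 1.
\end{eqnarray*}

\noindent
{\it Case 3: $2\alpha<y\leq0.35<x$.} Now $G(y,x)$ includes the term $\gamma m(x)=0.0992x(1-x)$, and
$$\Phi=(1+\mu)x+\frac\alpha x+0.0992x(1-x)+\left(1+\mu-\frac\alpha x-\psi(x)\right)y+\frac{\alpha(1-x)}y.$$
The coefficient of $y$ is at least $0.871-(x-0.35)\geq1.34(1-x)$. So the last two terms add up to at least $2\sqrt{1.34\alpha}\,(1-x)\geq0.6168(1-x)$, and
\begin{equation}\label{eq:case3}
\Phi\geq0.6168+0.4574x+\frac{0.071}x+0.0992x(1-x).
\end{equation}
On $[0.35,0.5]$ we have $x(1-x)\geq0.175+0.15x$. There, the right-hand side of (\ref{eq:case3}) is at least
$$0.63416+0.47228x+\frac{0.071}x\geq0.63416+2\sqrt{0.47228\cdot0.071}>1.0003.$$
On $[0.5,1]$ the right-hand side of (\ref{eq:case3}) is increasing, because its derivative is at least $0.4574-0.284-0.0992>0$.

\smallskip\noindent
{\it Case 4: $0.35<y\leq x$.} The sum $y\psi(x)+x\psi(y)$ is at most $\kappa\sigma$. It is also at most $\frac{\kappa}{0.58}(2xy-0.35\sigma)\leq\frac\kappa{0.58}\sigma(\frac\sigma2-0.35)$. Hence
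$$\Phi\geq(1+\mu)\sigma+\alpha J-\sigma\psi(\sigma/2).$$
If $\sigma\leq1$, then $\sigma\psi(\sigma/2)\leq\sigma/2-0.35$, and (\ref{eq:J}) gives
$$\Phi\geq0.208+0.5742\sigma+\frac{0.284}\sigma\geq0.208+2\sqrt{0.5742\cdot0.284}>1.01.$$
If $\sigma\geq1$, we use $J\geq(1-y)+(1-x)=2-\sigma$ to get
$$\Phi\geq0.142+1.0032\sigma-\sigma\psi(\sigma/2).$$
The right-hand side is concave on $[1,1.86]$ and increasing on $[1.86,2]$. It exceeds $1.005$ at $\sigma=1$ and exceeds $1.003$ at $\sigma=1.86$. Thus $\Phi\geq1$ in every case.\qed

\section{Conclusions}

It remains open whether $ex(n,Q_2)=\tau N+o(N)$, with $\tau$ as in (\ref{eq:lower}). We conjecture that this is so. Our argument also does not show that $ex(n,Q_2)/N$ converges. For families in the three middle layers, Ai, Liu and Song \cite{ALS} proved that the corresponding limit exists, and Theorem \ref{mainthm} together with Tompkins's construction places it in $[\tau,2.1484]$.

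The second transfer is what takes the bound below the known three-layer bounds. With Lemma \ref{lem:first} alone, and $\mu=\alpha$, one would need $2(1+\alpha)x+2\alpha(1-x)/x\geq1$ on the diagonal $x=y$. At $x=2-\sqrt3$ this forces $2+2\alpha\geq1+2/\sqrt3$, which is the constant of Manske and Shen.

Finally, we indicate where we expect the remaining loss to be. In Tompkins's family, with $k=\lfloor n/2\rfloor$, the $(k+1)$-sets whose labels have rank $k-2$ are included, and they have density about $0.00035$ in their layer. The $(k-1)$-sets of rank $k-3$ have the same limiting density, but including both classes creates copies of $Q_2$. Our transfers are not designed to detect this conflict, and its size is about two thirds of the gap left by Theorem \ref{mainthm}.

\end{document}
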